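\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\si{\sigma}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cV{\mathcal V}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\title[Electrostatics of matrix-valued orthogonal polynomials]
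{Electrostatics of the zeros of matrix-valued orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the electrostatic theory of Stieltjes and Heine to matrix-valued orthogonal polynomials of arbitrary size $N$. The movable charges are projections and the fixed charges are matrices, which need not commute. For weights satisfying a matrix Pearson equation of Hermite, Laguerre or Jacobi type, the zeros of $P_n$ together with their null spaces form an equilibrium. This includes the weights of Dur\'an and Gr\"unbaum having a symmetric second order differential operator with scalar leading coefficient. For $p+1$ fixed matrix charges with positive real part, equilibria exist for every distribution of $m$ movable charges over the $p$ intervals, and their total number counted with index is $\binom{m+Np-1}{m}$. Conversely, every non-resonant equilibrium is the zero set of a matrix polynomial orthogonal for a Hermitian Pearson weight. We also characterise the zeros as ground states of a spin Calogero--Moser energy, and we work out the case of $(\SU(2)\times\SU(2),\mathrm{diag})$.
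\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Stieltjes discovered that the zeros of the Jacobi polynomial $P_n^{(\al,\be)}$ are the equilibrium positions of $n$ unit charges in $(-1,1)$ with logarithmic repulsion, in the field of fixed charges $\frac12(\al+1)$ at $1$ and $\frac12(\be+1)$ at $-1$. For $p+1$ positive fixed charges he proved that there is one equilibrium for each distribution of the movable charges over the $p$ intervals. These equilibria give the polynomial solutions of the Lam\'e equations studied by Heine, see \cite{Stie}, \cite[\S\S 6.7, 6.8]{Szeg}. The interpretation has been extended to general scalar weights by Ismail \cite{Isma}, to rational external fields by Bertola, Chavez-Heredia and Grava \cite{BertCG}, and to multiple orthogonal polynomials by Mart\'\i nez-Finkelshtein, Orive and S\'anchez-Lara \cite{MartOS}.

Many families of matrix-valued orthogonal polynomials satisfy second order differential equations. They arise from the method of Dur\'an and Gr\"unbaum \cite{DuraG} and from matrix-valued spherical functions \cite{GPT}, \cite{KvPR}, \cite{vPR}. Koelink, van Pruijssen and Rom\'an \cite{KvPR} ask which classical properties carry over to their analogues of the Chebyshev polynomials. For the electrostatic interpretation we know of no matrix-valued version, see \cite{MarcMM} for a survey of the open problems in this area. The zeros of a matrix polynomial are those of its determinant. They can be multiple, which is incompatible with a repulsion between scalar charges. However, each zero comes with a null space, and we make this null space part of the charge.

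Write $\Re A=\frac12(A+A^\ast)$. A \emph{configuration} consists of finitely many distinct real points $x_j$, each carrying a non-zero orthogonal projection $R_j\in M_N(\C)$. Its \emph{size} is $m=\sum_j\rk R_j$ and its \emph{total charge} is the matrix $Q=\sum_j R_j$. It is an \emph{equilibrium} in the matrix-valued external field $\Phi$ if
\begin{equation}\label{eq:equil}
\Re\,(R_jG_j)=0\quad\text{for all } j,\qquad G_j=\Phi(x_j)+\sum_{k\neq j}\frac{R_k}{x_j-x_k}.
\end{equation}
If $R_j=s_j^\ast s_j$ for unit row vectors $s_j$, which we call spins, this reads
\begin{equation}\label{eq:equilspin}
\sum_{k\neq j}\frac{(s_js_k^\ast)\,s_k}{x_j-x_k}+s_j\Phi(x_j)\,\in\, i\R\, s_j .
\end{equation}
These are $m(2N-1)$ real equations for the positions and the spins modulo phases. For $N=1$ they are the equations of Stieltjes. The main example is the field of point charges,
\begin{equation}\label{eq:point}
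\Phi(x)=\sum_{i=0}^p\frac{A_i}{x-a_i},\qquad a_0<\dots<a_p,\quad p\geq1,\quad \Re A_i>0 .
\end{equation}

We prove the following results.
\begin{enumerate}[(i)]
\item Let $(\si W)'=\tau W+W\tau^\ast$ with $\si\in\{1,x,1-x^2\}$ and $\tau$ a matrix polynomial of degree at most one. Then the zeros and null spaces of $P_n$ form an equilibrium, where adjoints refer to an explicit Hermitian form $\Ga_n$ on $\C^N$. In the Jacobi case the field consists of two point charges whose eigenvalues do not depend on $n$, and no other equilibrium has the same total charge. See Theorem \ref{thm:zeros}.
\item For any confining field on $p$ intervals, in particular for \eqref{eq:point}, there are equilibria with prescribed sizes $m_1,\dots,m_p$ in the intervals. Counted with index, there are $\prod_i\binom{m_i+N-1}{N-1}$ of them. See Theorem \ref{thm:count}, and Corollary \ref{cor:VanVleck} for the resulting matrix-valued Van Vleck polynomials.
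\item Every equilibrium in the field \eqref{eq:point} is the zero set of a matrix-valued orthogonal polynomial for a Hermitian solution of a Pearson equation, under a non-resonance condition which holds if $\Re\sum_iA_i>\frac12$. See Theorem \ref{thm:converse}.
\item If $\Ga_n>0$, the configuration in (i) is the unique global minimiser, at fixed total charge, of an energy of spin Calogero--Moser type. See Corollary \ref{cor:ground}.
\item For the polynomials of \cite{KvPR} we have $\Ga_n>0$. Both fixed charges have eigenvalues $\frac34,\frac54,\dots,\ell+\frac34$ and real part larger than $\frac12$, and all charges add up to a scalar. See Theorem \ref{thm:SU2}.
\end{enumerate}

The statements differ from the scalar ones in three respects. The form $\Ga_n$ is positive definite when the leading coefficient of $\tau$ is scalar, but in general we allow any signature. The count in (ii) is a signed count, since equilibria can occur in continuous families. In (iii) we do not assert that the weight is positive definite.

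Several ingredients are known. The spectral description of the zeros can be found in \cite{DuraLR}, \cite{DamaPS}. Lowering relations such as \eqref{eq:ladder} appear in \cite{DuraI}, \cite{GrunIM}, \cite{BranFFM}. The matrix equation \eqref{eq:CM} is the constraint of the spin Calogero--Moser system of Gibbons and Hermsen \cite{GibbH}, and expressions like the sum in \eqref{eq:equilspin} occur in its B\"acklund transformation, see \cite{BernLL}. For $N=1$, result (iii) corresponds to a case of the main theorem of \cite{BertCG}, and (iv) goes back to Calogero's work on Hermite polynomials \cite{Calo}.

Section \ref{sec:equil} contains the elementary properties of equilibria. The results (i)--(v) are proved in Sections \ref{sec:zeros}--\ref{sec:SU2}, in this order. A topological lemma needed for (ii) is proved in Appendix \ref{app:local}. For a rational matrix function we write $F^\ast(x)=F(\bar x)^\ast$, and $\|\cdot\|$ denotes the Hilbert--Schmidt norm.

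\section{Equilibria of matrix-valued charges}\label{sec:equil}

We first formulate \eqref{eq:equil} for an arbitrary Hermitian form on $\C^N$. Let $\Om\subset\R$ be open and $\Phi\colon\Om\to M_N(\C)$.

\begin{defin}
Let $\Ga=\Ga^\ast\in M_N(\C)$. A $\Ga$-configuration consists of finitely many distinct points $x_j\in\Om$ and non-zero matrices $R_j\geq0$ with $R_j\Ga R_j=R_j$. Put
\[
Q=\sum_jR_j,\quad g(x)=\sum_j\frac{R_j}{x-x_j},\quad G=\Phi+\Ga g,\quad
G_j=\Phi(x_j)+\sum_{k\neq j}\frac{\Ga R_k}{x_j-x_k}.
\]
It is a $\Ga$-equilibrium if $\Re\,(R_jG_j)=0$ for all $j$.
\end{defin}

If $\Ga$ is not mentioned, then $\Ga=I$. The case $\Ga>0$ reduces to this one by the normalisation
\begin{equation}\label{eq:normalise}
R_j\mapsto\Ga^{1/2}R_j\Ga^{1/2},\qquad \Phi\mapsto\Ga^{-1/2}\Phi\,\Ga^{1/2}.
\end{equation}
The trace of \eqref{eq:equil} is the balance of forces
\begin{equation}\label{eq:force}
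\tr\bigl(R_j\Re\Phi(x_j)\bigr)+\sum_{k\neq j}\frac{\tr(R_jR_k)}{x_j-x_k}=0 .
\end{equation}
Here $\tr(R_jR_k)\geq0$. So parallel spins repel as unit charges, and orthogonal spins do not interact.

\begin{prop}\label{prop:log}
Let $(x_j,R_j)$ be an equilibrium in the field \eqref{eq:point}. Then $(x_j)$ is the unique minimiser of
\[
-\sum_{j<k}\tr(R_jR_k)\log|y_j-y_k|-\sum_{i,j}\tr(R_j\Re A_i)\log|y_j-a_i|
\]
among all $(y_j)$ which are ordered like $(x_j)$, relative to each other and to the $a_i$.
\end{prop}

\begin{proof}
The function is strictly convex on this convex set, and its gradient vanishes at $(x_j)$ by \eqref{eq:force}.
\end{proof}

In Proposition \ref{prop:log} the spins are fixed. A minimum principle in which they also vary is given in Section \ref{sec:energy}.

\begin{lem}\label{lem:Riccati}
Let $\Phi=\psi/\si$, with $\psi$ a matrix polynomial and $\si$ a real polynomial without zeros in $\Om$. A $\Ga$-configuration is a $\Ga$-equilibrium if and only if
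\begin{equation}\label{eq:Riccati}
V=\si\,\bigl(g'+g\Ga g+g\Phi+\Phi^\ast g\bigr)
\end{equation}
is a polynomial.
\end{lem}

\begin{proof}
The only possible poles of $V$ are the $x_j$. In the expression in brackets, the coefficient of $(x-x_j)^{-2}$ is $R_j\Ga R_j-R_j=0$, and the residue is $R_jG_j+G_j^\ast R_j$.
\end{proof}

\begin{prop}\label{prop:unique}
In Lemma \ref{lem:Riccati} let $\si=\si_0+\si_1x+\si_2x^2$ and $\psi=\psi_0+\psi_1x$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\si$ has a simple real zero $a$, and the eigenvalues of $A=\Res_a\Phi$ have positive real part;
\item $\si=1$, and the eigenvalues of $\psi_1$ have negative real part.
\end{enumerate}
Then two $\Ga$-equilibria with the same total charge coincide.
\end{prop}

\begin{proof}
Letting $x\to\infty$ in \eqref{eq:Riccati} shows that $V$ is the constant $\si_2(Q\Ga Q-Q)+Q\psi_1+\psi_1^\ast Q$. So if $g$, $\tilde g$ belong to the two equilibria, then $d=g-\tilde g$ satisfies
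\[
d'+d\,(\Ga g+\Phi)+(\tilde g\Ga+\Phi^\ast)\,d=0 .
\]
Suppose $d\neq0$. In case (a) let $c\,(x-a)^k$, $k\geq0$, be the first non-zero term of $d$ at $a$. Then $kc+cA+A^\ast c=0$. In case (b) let $c\,x^{-k}$ be the first non-zero term at $\infty$. Then $c\psi_1+\psi_1^\ast c=0$. In both cases the assumption on the eigenvalues forces $c=0$, a contradiction.
\end{proof}

\section{Zeros of matrix-valued orthogonal polynomials as equilibria}\label{sec:zeros}

In this section $(\si,J)$ is one of $(1,\R)$, $(x,(0,\infty))$, $(1-x^2,(-1,1))$, and $\si_2$ is the coefficient of $x^2$ in $\si$. A \emph{Pearson weight} is a positive definite $C^1$-function $W\colon J\to M_N(\C)$ with finite moments, such that $x^k\si W\to0$ at the endpoints of $J$ for all $k\geq0$ and
\begin{equation}\label{eq:Pearson}
(\si W)'=\tau W+W\tau^\ast
\end{equation}
for a matrix polynomial $\tau=\tau_0+\tau_1x$. Put $\langle F,\tilde F\rangle=\int_JFW\tilde F^\ast\,dx$ and $\cL F=\si F'+F\tau$. Integration by parts gives, for polynomials with $N$ columns,
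\begin{equation}\label{eq:skew}
\langle\cL F,\tilde F\rangle=-\langle F,\cL\tilde F\rangle .
\end{equation}
Equation \eqref{eq:Pearson} with $\tau=\frac12F_1$ is one of the symmetry equations for an operator $P\mapsto\si P''+P'F_1+PF_0$, see \cite{DuraG}. Indeed, the commutator of this operator with $x$ is $2\cL$. So the weights of \cite{DuraG} having such a symmetric operator are Pearson weights. We do not need the other symmetry equations.

Let $P_n$ be the monic orthogonal polynomials, $H_n=\langle P_n,P_n\rangle$, and
\begin{equation}\label{eq:Gamma}
\Ga_n=-(2n-1)\si_2H_n-\tau_1H_n-H_n\tau_1^\ast .
\end{equation}

\begin{thm}\label{thm:zeros}
Let $W$ be a Pearson weight and $n\geq1$. Let $x_j$ be the distinct zeros of $\det P_n$, which lie in $J$, and put
\[
R_j=\frac1{\si(x_j)}\Res_{x=x_j}H_{n-1}^{-1}P_{n-1}(x)P_n(x)^{-1}.
\]
\begin{enumerate}[(i)]
\item $(x_j,R_j)$ is a $\Ga_n$-configuration. The row space of $R_j$ is the left null space of $P_n(x_j)$, and $\sum_j\rk R_j=nN$.
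\item The function $\psi=(\cL P_n)P_n^{-1}-\si\Ga_ng$ is a polynomial of degree at most one, and $(x_j,R_j)$ is a $\Ga_n$-equilibrium in the field $\Phi=\psi/\si$.
\item The coefficient of $x$ in $\psi$ is $n\si_2+\tau_1-\si_2\Ga_nQ$. At a finite endpoint $a$ of $J$,
\[
\Res_a\Phi=P_n(a)\,\frac{\tau(a)}{\si'(a)}\,P_n(a)^{-1},
\]
and the eigenvalues of this matrix have positive real part.
\item If $J=\R$, assume that the eigenvalues of $\tau_1$ have negative real part. Then $(x_j,R_j)$ is the only $\Ga_n$-equilibrium in the field $\Phi$ with total charge $Q$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\tau_1$ is scalar, then $\Ga_n$ is a real multiple of $H_n$. The multiple is positive since $R_j\Ga_nR_j=R_j$, so \eqref{eq:normalise} gives a solution of \eqref{eq:equil}. For example, $W=e^{-x^2}e^{Ax}e^{A^\ast x}$ with $A$ arbitrary gives $\Ga_n=2H_n$ and $\Phi=A-x$. For the scalar Jacobi weight, (iii) gives the charges $\frac12(\al+1)$ and $\frac12(\be+1)$.
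\end{rem}

Write $P=P_n$ and $\tilde P=H_{n-1}^{-1}P_{n-1}$. Let $\cP_k$ be the space of row vector polynomials of degree at most $k$, and let $L_j$ be the left null space of $P(x_j)$. The next lemma is a form of Gauss quadrature, compare \cite{DuraLR}, \cite{DamaPS}.

\begin{lem}\label{lem:Gauss}
The $x_j$ lie in $J$, $\sum_j\dim L_j=nN$, and $P^{-1}$ has only simple poles. Let $r_j=\Res_{x_j}\tilde PP^{-1}$. Then $r_j\geq0$ has row space $L_j$, and the polynomial $\Pi_j=r_jP/(x-x_j)$ satisfies
\begin{equation}\label{eq:Gauss}
\langle q,\Pi_j\rangle=\Res_{x_j}\,qP^{-1},\qquad q\in\cP_n .
\end{equation}
\end{lem}

\begin{proof}
For $q\in\cP_{n-1}$ let $c(q)=\langle q,\tilde P\rangle$, which is the coefficient of $x^{n-1}$ in $q$. The operator $q\mapsto xq-c(q)P$ is the compression to $\cP_{n-1}$ of multiplication by $x$. So it is self-adjoint with eigenvalues in $J$. Its eigenspace for $\la$ is $\{vP/(x-\la)\mid vP(\la)=0\}$. Hence the eigenvalues are the $x_j$, and every $q\in\cP_n$ has an orthogonal decomposition
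\[
q=v_\infty P+\sum_j\frac{v_jP}{x-x_j},\qquad v_j\in L_j .
\]
This gives the first three claims and $\tilde P=\sum_j\Pi_j$. It also gives
\[
\langle q,\Pi_j\rangle=\langle v_jP/(x-x_j),\tilde P\rangle=v_j,
\]
which is \eqref{eq:Gauss}. In particular $r_j=\langle\Pi_j,\Pi_j\rangle\geq0$. The rows of $r_j$ lie in $L_j$. If $r_jw=0$, then $w^\ast\Pi_j=0$, and \eqref{eq:Gauss} gives $vw=0$ for all $v\in L_j$. So the rows span $L_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
The polynomial $\cL P_k$ has degree at most $k+1$, and its coefficient of $x^{k+1}$ is $\kappa_k=k\si_2+\tau_1$. So $\cL P-\kappa_nxP$ has degree at most $n$. By \eqref{eq:skew} it is orthogonal to $\cP_{n-2}$, and
\[
\langle\cL P-\kappa_nxP,P_{n-1}\rangle=-H_n\kappa_{n-1}^\ast-\kappa_nH_n=\Ga_n .
\]
Hence there is a constant matrix $\be$ with
\begin{equation}\label{eq:ladder}
\cL P=(\kappa_nx+\be)P+\Ga_n\tilde P .
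\end{equation}
Since $\tilde PP^{-1}=\sum_j\si(x_j)R_j/(x-x_j)$, we obtain
\[
\psi(x)=\kappa_nx+\be-\Ga_n\sum_j\frac{\si(x)-\si(x_j)}{x-x_j}\,R_j .
\]
This is a polynomial of degree at most one, with the coefficient of $x$ stated in (iii).

By the definition of $\psi$ we have $\cL P=\si GP$. Therefore
\[
(\cL\Pi_j)P^{-1}=\frac{\si(x)}{x-x_j}\,r_j\Bigl(G(x)-\frac1{x-x_j}\Bigr).
\]
The left hand side has at most a simple pole at $x_j$. So $r_j\Ga_nR_j=r_j$, and with Lemma \ref{lem:Gauss} this proves (i). It follows that the residue of the right hand side at $x_j$ is $\si(x_j)r_jG_j$. The rows of $\cL\Pi_j$ lie in $\cP_n$, so \eqref{eq:Gauss} gives
\[
\si(x_j)^2R_jG_j=\langle\cL\Pi_j,\Pi_j\rangle .
\]
This matrix is skew-Hermitian by \eqref{eq:skew}, which proves (ii).

At a finite endpoint $\si(a)=0$, so $\psi(a)=P(a)\tau(a)P(a)^{-1}$. Let $\la$ be an eigenvalue of $\tau(a)/\si'(a)$ with minimal real part. By the Frobenius method, the system $\si y'=-\tau^\ast y$ has a solution $y=|x-a|^{-\bar\la}y_0(x)$ with $y_0$ analytic at $a$ and $y_0(a)\neq0$. By \eqref{eq:Pearson} the function $y^\ast\si Wy$ is constant on $J$, and it is positive. Since $\si W\to0$ at $a$, the solution $y$ is unbounded there. So $\Re\la>0$, which proves (iii). Now (iv) follows from Proposition \ref{prop:unique}.
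\end{proof}

\section{Existence and number of equilibria}\label{sec:count}

We now prescribe the field. Let $\Om$ be a union of disjoint open intervals $J_1,\dots,J_p$. A smooth field $\Phi$ on $\Om$ is \emph{confining} if the following holds on each $J_i$. At the left endpoint, the least eigenvalue of $\Re\Phi$ tends to $+\infty$ if the endpoint is finite, and has positive lower limit if it is infinite. At the right endpoint the same holds for $-\Re\Phi$. The field \eqref{eq:point} is confining for $J_i=(a_{i-1},a_i)$.

A configuration has \emph{type} $\mathbf m=(m_1,\dots,m_p)$ if $\sum_{x_j\in J_i}\rk R_j=m_i$ for all $i$. We assume $m=\sum_im_i\geq1$.

Consider a section $\xi$, with compact zero set, of an oriented vector bundle over an oriented manifold whose dimension equals the rank. Its Euler number $e(\xi)$ is the signed number of zeros of a compactly supported transversal perturbation. It is invariant under homotopies with compact total zero set. In Lemma \ref{lem:section} we identify the equilibria of type $\mathbf m$ with the zeros of such a section, and we call $(-1)^me(\xi)$ their \emph{number counted with index}. Accordingly, the index of an isolated equilibrium is $(-1)^m$ times the local degree of $\xi$. With this sign the equilibria of Stieltjes have index one.

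\begin{thm}\label{thm:count}
Let $\Phi$ be confining. The equilibria of type $\mathbf m$ form a non-empty compact set, and their number counted with index is
\begin{equation}\label{eq:count}
\prod_{i=1}^p\binom{m_i+N-1}{N-1}.
\end{equation}
For almost every matrix polynomial $\Pi$ of degree less than $m$, the number of distinct equilibria of type $\mathbf m$ in the field $\Phi+e^{-x^2}\Pi$ is finite and at least \eqref{eq:count}.
\end{thm}

The sum of \eqref{eq:count} over all types of size $m$ is $\binom{m+Np-1}{m}$. For $N=1$ this is the number of Heine and Stieltjes.

\begin{rem}
If $\Phi$ is diagonal, we can divide the charges over the $N$ coordinate directions and solve $N$ scalar problems. The number of such divisions is \eqref{eq:count}, but there may be other equilibria. Take $N=m=2$ and $\Phi=\diag(b,-b)-x$ with $0<b<1/\sqrt2$. Then
\[
x_1=-x_2=\tfrac1{\sqrt2},\quad s_1=(\cos t,\ \zeta\sin t),\quad s_2=(\sin t,\ \zeta\cos t),\quad \cos2t=\sqrt2\,b,
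\]
solves \eqref{eq:equilspin} for every $\zeta$ with $|\zeta|=1$.
\end{rem}

Charges with orthogonal spins can pass through each other, so we need a parameter space which is smooth at such collisions. Let $\cN$ be the set of $(Z,S)\in M_m(\C)\times M_{m,N}(\C)$ with $SS^\ast+\frac12[Z,Z^\ast]=I$. Write $Z=X+Y$ with $X$ Hermitian and $Y$ skew-Hermitian. The equation becomes
\begin{equation}\label{eq:CM}
[X,Y]=SS^\ast-I .
\end{equation}
Compressing \eqref{eq:CM} to a subspace and taking the trace shows the following:
\begin{equation}\label{eq:cyclic}
\text{a subspace invariant under $X$ and $Y$ on which $S^\ast$ vanishes is zero.}
\end{equation}

The group $\U(m)$ acts on $\cN$ by $(Z,S)\mapsto(uZu^{-1},uS)$. The action is free, by \eqref{eq:cyclic} applied to $\ker(u-I)^\perp$. Moreover $\cN$ is a central level set of the moment map for the Hermitian norm $\frac12\|Z\|^2+\|S\|^2$. By K\"ahler reduction \cite[\S 3]{HKLR}, $\cN/\U(m)$ is a K\"ahler manifold whose K\"ahler form is induced by the flat one. Its tangent space at $(Z,S)$ is the cokernel of the injective complex linear map
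\begin{equation}\label{eq:tangent}
M_m(\C)\to M_m(\C)\oplus M_{m,N}(\C),\qquad\eta\mapsto([\eta,Z],\eta S).
\end{equation}
So its complex dimension is $mN$.

Let $\cM=\cM_N(\mathbf m)$ be the open subset where $X$ has $m_i$ eigenvalues in $J_i$ for each $i$. Let $\cV$ be the restriction to $\cM$ of the complex vector bundle $\cN\times_{\U(m)}M_{m,N}(\C)$, which has rank $mN$. With $E_{\al\be}$ the matrix units of $M_N(\C)$, the formula
\[
\xi_\Phi(Z,S)=YS+\sum_{\al,\be=1}^N\Phi_{\al\be}(X)\,S\,E_{\al\be}
\]
defines a smooth section of $\cV$.

\begin{lem}\label{lem:section}
The zeros of $\xi_\Phi$ correspond bijectively to the equilibria of type $\mathbf m$. The $x_j$ are the eigenvalues of $X$, and $Q=S^\ast S$.
\end{lem}

\begin{proof}
Diagonalise $X$, and split $S$ and $Y$ into blocks $S_j$ and $Y_{jk}$ according to the distinct eigenvalues $x_j$. Then \eqref{eq:CM} says that
\[
S_jS_j^\ast=I,\qquad Y_{jk}=\frac{S_jS_k^\ast}{x_j-x_k}\quad(j\neq k),
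\]
and it leaves the skew-Hermitian blocks $Y_{jj}$ free. So $R_j=S_j^\ast S_j$ is an orthogonal projection whose rank is the multiplicity of $x_j$. Every orthogonal projection of this rank arises, and it determines $S_j$ up to a unitary left factor.

The $j$-th block of $\xi_\Phi$ is $Y_{jj}S_j+S_jG_j$. If it vanishes, then $R_jG_j=-S_j^\ast Y_{jj}S_j$ is skew-Hermitian. Conversely, if $R_jG_j=-G_j^\ast R_j$, then $R_jG_j=R_jG_jR_j$. In that case the block vanishes precisely for $Y_{jj}=-S_jG_jS_j^\ast$, which is skew-Hermitian.
\end{proof}

On $J_i=(a,b)$ put $\varphi(x)=\frac1{x-a}+\frac1{x-b}-x$, omitting the fractions for infinite endpoints. Let $\Phi_t=(1-t)\Phi+t\varphi I$.

\begin{lem}\label{lem:compact}
The set of $(t,z)\in[0,1]\times\cM$ with $\xi_{\Phi_t}(z)=0$ is compact.
\end{lem}

\begin{proof}
Take a sequence in this set along which the ordered eigenvalues of $X$ converge in $[-\infty,\infty]$. Suppose that some of the $x_j\in J_i$ tend to the right endpoint $b$ of $J_i$, and let $\Sigma$ be the set of all these indices $j$. Sum \eqref{eq:force} over $\Sigma$. The mutual forces cancel, so
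\[
\sum_{j\in\Sigma}\tr\bigl(R_j\Re\Phi_t(x_j)\bigr)+\sum_{j\in\Sigma,\ k\notin\Sigma}\frac{\tr(R_jR_k)}{x_j-x_k}=0 .
\]
If $b$ is finite, the first sum tends to $-\infty$. The second is bounded above, because the terms with $x_k>x_j$ are non-positive and the other $x_k$ stay away from $b$. If $b=\infty$, the first sum has negative upper limit and the second tends to zero. Both cases are impossible. Left endpoints are treated in the same way, so the spectrum of $X$ stays in a compact subset of $\Om$.

The trace of \eqref{eq:CM} gives $\|S\|^2=m$. Then $\xi_{\Phi_t}=0$ shows that $YS$ is bounded. Finally $Y$ is bounded, because
\[
\|YS\|^2=-\tr\bigl(Y^2(I+[X,Y])\bigr)=\|Y\|^2 . \qedhere
\]
\end{proof}

For the scalar field $\varphi I$ we calculate the Euler number by a circle action. The next lemma is an elementary case of the localisation principle of \cite{AtiyB}. A direct proof is given in Appendix \ref{app:local}.

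\begin{lem}\label{lem:local}
Let the circle act holomorphically on a complex manifold $\cM$, and let $\cV$ be an equivariant complex vector bundle of rank $\dim\cM$. Let $\xi$ be a smooth equivariant section with compact zero set. Let $\xi^0$ be its restriction to the fixed point set, viewed as a section of the invariant subbundle. Assume that each zero $z$ of $\xi^0$ is non-degenerate, and that $T_z\cM\cong\cV_z$ as complex representations. Then $e(\xi)=e(\xi^0)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemma \ref{lem:compact} the set of equilibria is compact and $e(\xi_\Phi)=e(\xi)$, where $\xi=\xi_{\varphi I}$.

First let $N=1$. Then $S_jS_j^\ast=I$ forces the eigenvalues of $X$ to be simple. Each orbit has a unique representative with $X=\diag(x_1,\dots,x_m)$, $x_1<\dots<x_m$, and $S=(1,\dots,1)^t$. Write $Y_{jj}=iy_j$. The off-diagonal entries of $Z$ are real and $S$ is constant, so the K\"ahler form is a positive multiple of $\sum_jdx_j\wedge dy_j$. Hence $(x_1,y_1,\dots,x_m,y_m)$ are oriented coordinates. In these coordinates
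\[
\xi_j=-\frac{\partial U}{\partial x_j}+iy_j,\qquad
U=-\sum_{j<k}\log|x_j-x_k|-\sum_j\int^{x_j}\varphi(x)\,dx .
\]
The domain of $U$ is convex, its Hessian is positive definite, and $U\to+\infty$ at the boundary and at infinity. So $\xi$ has exactly one zero. It is non-degenerate with sign $(-1)^m$.

For general $N$ let $\zeta$ in the circle act on $S$ and on the fibres of $\cV$ by right multiplication with $d(\zeta)=\diag(\zeta,\zeta^2,\dots,\zeta^N)$. Then $\xi$ is equivariant. If the class of $(Z,S)$ is fixed, there is a unique $u(\zeta)\in\U(m)$ commuting with $Z$ such that $Sd(\zeta)=u(\zeta)S$. By uniqueness $u$ is a representation. Its weight spaces are invariant under $X$ and $Y$, and the $\al$-th column of $S$ has weight $\al$. By \eqref{eq:cyclic} only the weights $1,\dots,N$ occur. So $(Z,S)$ is a direct sum of $N$ solutions of \eqref{eq:CM} with one column each, some possibly of size zero. Conversely, such direct sums are fixed. Thus the fixed point set is the disjoint union of the K\"ahler manifolds
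\[
\cM_1(\mathbf k^1)\times\dots\times\cM_1(\mathbf k^N),\qquad\mathbf k^1+\dots+\mathbf k^N=\mathbf m .
\]
The number of these components is \eqref{eq:count}.

At a fixed point the circle acts on the fibre $M_{m,N}(\C)$ by $S'\mapsto u^{-1}S'd$. With this action, and conjugation by $u^{-1}$ on both copies of $M_m(\C)$, the map \eqref{eq:tangent} is equivariant. So its cokernel, the tangent representation, is isomorphic to the fibre. The invariant part of the fibre consists of the matrices whose $\al$-th column has weight $\al$ for each $\al$. Hence $\xi^0$ is the product of the $N$ sections for $N=1$. On each component it has one zero, which is non-degenerate with sign $(-1)^m$. By Lemma \ref{lem:local}, $(-1)^me(\xi)$ equals \eqref{eq:count}. In particular $\xi_\Phi$ has a zero.

For the last statement, note that $\Phi+e^{-x^2}\Pi$ is confining. The perturbation adds $e^{-x_j^2}S_j\Pi(x_j)$ to the $j$-th block of the section. This linear function of $\Pi$ is onto the fibre, by interpolation and $S_jS_j^\ast=I$. By the parametric transversality theorem, for almost all $\Pi$ all zeros are non-degenerate. They are then finite in number and have index $\pm1$.
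\end{proof}

\section{Equilibria as zeros of matrix-valued orthogonal polynomials}\label{sec:converse}

In this section $(x_j,R_j)$ is an equilibrium of size $m$ in the field \eqref{eq:point} on $\Om=\bigcup_i(a_{i-1},a_i)$. We put
\[
\si=-\prod_{i=0}^p(x-a_i),\qquad\Theta=Q+\sum_{i=0}^pA_i .
\]
Then $\Re\Theta>0$, and $G=\Theta/x+O(x^{-2})$ at infinity.

The column vector polynomials $f$ with $R_jf(x_j)=0$ for all $j$ form a free $\C[x]$-module $\cK$ of rank $N$. Let the columns of $P$ be a column reduced basis of $\cK$, see \cite[\S 6.3]{Kail}. This means that $P(x)\diag(x^{-n_1},\dots,x^{-n_N})$ has an invertible limit at infinity, where the $n_\al$ are the column degrees.

The matrix $P$ is invertible away from the $x_j$, because $\cK$ contains all multiples of $\prod_j(x-x_j)$. Put $E_j=I-R_j+(x-x_j)R_j$. Then $E_j^{-1}P$ is a polynomial, and the columns of $E_j\prod_{k\neq j}(x-x_k)$ lie in $\cK$. Hence
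\begin{equation}\label{eq:localP}
P=E_jU_j,\qquad U_j\text{ analytic and invertible at }x_j .
\end{equation}
So $\det P$ is a constant multiple of $\prod_j(x-x_j)^{\rk R_j}$, we have $\sum_\al n_\al=m$, and the left null space of $P(x_j)$ is the row space of $R_j$.

\begin{thm}\label{thm:converse}
There is a matrix polynomial $\tau$ with $\si P'+P\tau=\si GP$. Assume that $\theta_1+\bar\theta_2\neq1$ for all eigenvalues $\theta_1,\theta_2$ of $\Theta$, as is the case if $\Re\sum_iA_i>\frac12$. Then \eqref{eq:Pearson}, with these $\si$ and $\tau$, has an integrable Hermitian solution $W$ on $\Om$ such that $\langle F,\tilde F\rangle=\int_\Om FW\tilde F^\ast dx$ has the following properties.
\begin{enumerate}[(i)]
\item $\langle P,q\rangle=0$ for all row vector polynomials $q$ with $\deg q_\al\leq n_\al+p-2$ for all $\al$.
\item On the row vector polynomials with $\deg q_\al<n_\al$ for all $\al$, the form is non-degenerate. It is positive definite there if $p=1$.
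\end{enumerate}
\end{thm}

Suppose that $m=nN$ and that $\cK$ has no non-zero element of degree less than $n$. Then all $n_\al=n$, we can take $P$ monic, and $\deg\tau\leq p$. So for $p=1$ the polynomial $P$ is the $n$-th monic orthogonal polynomial of a Hermitian weight of Jacobi type. This is the converse of Theorem \ref{thm:zeros}.

\begin{cor}\label{cor:VanVleck}
For every field \eqref{eq:point} and all $m_1,\dots,m_p$ there is a matrix polynomial $V=V^\ast$ of degree at most $p-1$ with the following property. The Lam\'e equation
\[
\si\Bigl(\frac d{dx}+\Phi^\ast\Bigr)\Bigl(\frac d{dx}-\Phi\Bigr)F=VF
\]
has a multivalued $N\times N$ solution $F$ on $\C\setminus\{a_0,\dots,a_p\}$ such that $F'F^{-1}-\Phi$ is rational, regular at all $a_i$ and zero at infinity. Counted with multiplicity, $\det F$ has $m_i$ zeros in $(a_{i-1},a_i)$ and no other zeros.
\end{cor}

\begin{proof}
Take an equilibrium of type $\mathbf m$ from Theorem \ref{thm:count}, and $V$ from Lemma \ref{lem:Riccati}. Put $F=PT$, with $T$ an invertible solution of $\si T'=\tau T$. Then $F'=GF$, so $F'-\Phi F=gF$. The equation now follows from \eqref{eq:Riccati}.
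\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For $f\in\cK$ the function $Gf-f'$ is regular at $x_j$, with value $G_jf(x_j)-(I-R_j)f'(x_j)$. This vector is annihilated by $R_j$, since $R_jG_j=-G_j^\ast R_j$. So $\si(Gf-f')\in\cK$. Applying this to the columns of $P$ gives $\tau$.

To a matrix polynomial $f$ we attach the rational function $h=(P^\ast)^{-1}fP^{-1}$. Put
\[
\nabla f=\si f'+f\tau+\tau^\ast f=\si P^\ast\,(h'+hG+G^\ast h)\,P .
\]
We first describe the functionals which vanish on the range of $\nabla$, and then select one of them.

\textbf{(1).} Let $\cF_k$ be the space of $f$ with $h=O(x^k)$ at infinity, that is, $\deg f_{\al\be}\leq n_\al+n_\be+k$. Then $\dim\cF_k/\cF_{k-1}=N^2$ for $k\geq0$. If $h=c\,x^k+O(x^{k-1})$, then
\[
\si\,(h'+hG+G^\ast h)=-(kc+c\Theta+\Theta^\ast c)\,x^{k+p}+O(x^{k+p-1}).
\]
The map $c\mapsto kc+c\Theta+\Theta^\ast c$ is bijective for $k\geq0$ since $\Re\Theta>0$, and for $k=-1$ by assumption. So the cokernel of $\nabla$ is isomorphic to $\cF_{p-1}/\nabla\cF_{-1}$, and
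\begin{equation}\label{eq:degree}
\nabla f\in\cF_{p-2}\quad\Longrightarrow\quad f\in\cF_{-2}.
\end{equation}
If $\nabla f=0$ and $f\neq0$, the first non-zero term $c\,(x-a_0)^k$ of $h$ at $a_0$ would satisfy $kc+cA_0+A_0^\ast c=0$, which is impossible. So $\nabla$ is injective, and its cokernel has dimension $pN^2$.

\textbf{(2).} The complex solutions $W$ of \eqref{eq:Pearson} on $\Om$ also form a space of dimension $pN^2$. For such a $W$ the function $\rho=\si PWP^\ast$ satisfies $\rho'=G\rho+\rho G^\ast$. Since $\Re A_i>0$, there is $\varepsilon>0$ with $(x-a_i)\frac d{dx}\|\rho\|^2\geq2\varepsilon\|\rho\|^2$ near $a_i$. So $\si W=O(|x-a_i|^\varepsilon)$. Hence $W$ is integrable and
\[
\int_\Om\tr(W\nabla f)\,dx=\int_\Om\bigl(\tr\si Wf\bigr)'\,dx=0 .
\]
By the Weierstrass theorem, $W$ is determined by the functional $f\mapsto\int_\Om\tr(Wf)\,dx$. Comparing dimensions, we see that every functional vanishing on the range of $\nabla$ has this form.

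\textbf{(3).} By \eqref{eq:localP}, $h=E_j^{-1}\tilde hE_j^{-1}$ with $\tilde h$ analytic at $x_j$. So the principal part of $h$ at $x_j$ is $b_j(x-x_j)^{-2}+c_j(x-x_j)^{-1}$, where
\[
b_j=R_jb_jR_j,\qquad(I-R_j)\,c_j\,(I-R_j)=0 .
\]
Define $\nu(f)=\sum_j\si(x_j)^{-1}\tr b_j$. In $h'+hG+G^\ast h$ the pole of order three at $x_j$ cancels. The coefficient of $(x-x_j)^{-2}$ is
\[
-c_j+c_jR_j+R_jc_j+b_jG_j+G_j^\ast b_j .
\]
Its trace is $\tr c_j$, because $\tr(c_jR_j)=\tr c_j$ and $R_j(G_j+G_j^\ast)R_j=0$. Therefore $\nu(\nabla f)$ is the sum of the finite residues of $\tr h$. This sum is zero for $f\in\cF_{-2}$.

\textbf{(4).} By \eqref{eq:degree} and (3), $\nu$ vanishes on the intersection of $\cF_{p-2}$ with the range of $\nabla$. So its restriction to $\cF_{p-2}$ extends to a functional vanishing on the whole range. By (2) there is a solution $W$ with
\[
\int_\Om\tr(Wf)\,dx=\nu(f),\qquad f\in\cF_{p-2}.
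\]
Since $\nu(f^\ast)=\overline{\nu(f)}$, we may replace $W$ by $\Re W$.

For $q$ as in (i) and a constant row vector $v$, take $f=q^\ast vP$. Then $f\in\cF_{p-2}$, and $h=(qP^{-1})^\ast v$ has only simple poles. So $\langle vP,q\rangle=\nu(f)=0$.

The space in (ii) consists of the $q$ with $qP^{-1}=O(x^{-1})$. By \eqref{eq:localP} and partial fractions, it is spanned by the polynomials $vP/(x-x_j)$ with $v=vR_j$. For these we find
\[
\Bigl\langle\frac{vP}{x-x_j},\frac{wP}{x-x_k}\Bigr\rangle=\delta_{jk}\,\frac{vw^\ast}{\si(x_j)} .
\]
This proves (ii), since $\si>0$ on $\Om$ when $p=1$.
\end{proof}

\section{Variational interpretation}\label{sec:energy}

Let $(\si,J)$ be as in Section \ref{sec:zeros}, $\Om=J$ and $\Phi=\psi/\si$ with $\psi=\psi_0+\psi_1x$. On the manifold $\cM$ of Section \ref{sec:count} put $Q=S^\ast S$, $\Psi=S\psi_0+XS\psi_1$ and
\[
\cH=-\tr\bigl(\si(X)Y^2\bigr)+\tr\bigl(\Psi^\ast\si(X)^{-1}\Psi\bigr)-2\tr(K_0S^\ast YS)-\tr\bigl(K_1S^\ast(XY+YX)S\bigr),
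\]
where $K_i=\frac12(\psi_i-\psi_i^\ast)$. If $X$ has simple spectrum and $Y_{jj}=iy_j$, the first two terms are
\[
\sum_j\si(x_j)y_j^2+\sum_{j<k}\frac{\si(x_j)+\si(x_k)}{(x_j-x_k)^2}\,|s_js_k^\ast|^2+\sum_j\frac{\|s_j\psi(x_j)\|^2}{\si(x_j)} .
\]
This is a spin Calogero--Moser Hamiltonian with momenta $y_j$ and a matrix-valued potential. The other two terms also involve at most two particles at a time, and they vanish for Hermitian fields.

\begin{thm}\label{thm:energy}
On $\cM$ we have
\[
\cH\,\geq\,-\frac{\si_2}3\tr(Q^3-3Q^2+2Q)-\tr\bigl((Q^2-Q)\Re\psi_1\bigr),
\]
with equality precisely at the equilibria.
\end{thm}

Together with Theorem \ref{thm:zeros} and Lemma \ref{lem:section} this gives the following.

\begin{cor}\label{cor:ground}
In Theorem \ref{thm:zeros}(iv) assume $\Ga_n>0$ and normalise by \eqref{eq:normalise}. Then the point of $\cM$ given by the zeros and null spaces of $P_n$ is the unique global minimiser of $\cH$ among the points with the same total charge.
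\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
We show that the difference of the two sides is $\|\si(X)^{1/2}\xi_\Phi\|^2$. Since $\xi_\Phi=YS+\si(X)^{-1}\Psi$, we have, with $C=[X,Y]=SS^\ast-I$,
\[
\|\si(X)^{1/2}\xi_\Phi\|^2=-\tr\bigl(Y\si(X)Y(I+C)\bigr)+2\Re\tr(\Psi^\ast YS)+\tr\bigl(\Psi^\ast\si(X)^{-1}\Psi\bigr).
\]
Cyclicity of the trace gives $\tr(Y^2C)=\tr(YXYC)=0$ and
\[
\tr(YX^2YC)=\tr(X^2YXY^2)-\tr(X^2Y^2XY)=-\tfrac13\tr C^3 .
\]
Here $\tr C^3=\tr(Q^3-3Q^2+2Q)$, because $\tr Q=m$. Next, $2S^\ast XYS=Q^2-Q+S^\ast(XY+YX)S$, and both $S^\ast YS$ and $S^\ast(XY+YX)S$ are skew-Hermitian. Hence
\[
2\Re\tr(\Psi^\ast YS)=\tr\bigl((Q^2-Q)\Re\psi_1\bigr)-2\tr(K_0S^\ast YS)-\tr\bigl(K_1S^\ast(XY+YX)S\bigr).
\]
Adding the terms proves the claim.
\end{proof}

\section{The polynomials related to $(\SU(2)\times\SU(2),\mathrm{diag})$}\label{sec:SU2}

Let $W$ be the weight of \cite{KvPR} of size $N=2\ell+1$. Put $d=2\ell$ and index the entries by $0\leq k\leq d$. We use the following results from \cite[Thms.~2.1, 3.1, 5.3, Lemma~4.3, Cor.~5.4]{KvPR}.

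The weight is $\sqrt{1-x^2}$ times a matrix polynomial, and it is positive definite on $(-1,1)$. It has a symmetric operator $P\mapsto(1-x^2)P''+2P'\tau+PF_0$, with $F_0$ constant and
\[
2\tau=\tilde C-(d+3)x,\qquad\tilde C=\sum_k\bigl((d-k)E_{k,k+1}+kE_{k,k-1}\bigr).
\]
The eigenvalues of $\tilde C$ are $d-2j$, $0\leq j\leq d$. The matrices $H_n$ are diagonal. In the recurrence $xP_n=P_{n+1}+B_nP_n+C_nP_{n-1}$, where $C_n=H_nH_{n-1}^{-1}$ and $C_0=0$, the non-zero entries are
\[
(B_n)_{k,k-1}=\frac{k^2}{2u(u-1)},\quad(B_n)_{k,k+1}=\frac{(d-k)^2}{2w(w-1)},\quad(C_n)_{kk}=\frac{\pi_n^2}{4u(u-1)w(w-1)},
\]
with $u=n+k+1$, $w=n+d-k+1$ and $\pi_n=n(n+d+1)$.

\begin{thm}\label{thm:SU2}
For $n\geq1$ we have $\Ga_n=2(n+\ell+1)H_n>0$. After the normalisation \eqref{eq:normalise}, the zeros and null spaces of $P_n$ form an equilibrium in the field $\frac{A_+}{x-1}+\frac{A_-}{x+1}$. Both $A_\pm$ have the eigenvalues $\frac14(2j+3)$, $0\leq j\leq2\ell$, and $\Re A_\pm>\frac12$. This equilibrium is the only one with
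\begin{equation}\label{eq:neutral}
A_++A_-+\sum_jR_j=\bigl(n+\ell+\tfrac32\bigr)I .
\end{equation}
\end{thm}

In particular, Proposition \ref{prop:log} and Corollary \ref{cor:ground} apply for all $\ell$ and $n$. For $\ell=0$ we recover the charges $\frac34$ of Stieltjes for the Chebyshev polynomials $U_n$.

\begin{proof}
The commutator of the symmetric operator with $x$ gives \eqref{eq:skew}. Integration by parts and the Weierstrass theorem then give \eqref{eq:Pearson}. So all statements except $\Re A_\pm>\frac12$ follow from Theorem \ref{thm:zeros}. With $D=\diag((-1)^k)$ we have $\tau(-x)=-D\tau(x)D$, and the recurrence gives $P_n(-x)=(-1)^nDP_n(x)D$. Hence $A_-=DA_+D$, and it suffices to treat $A_+$.

Put $\theta=n+\ell+\frac32$, so that $\kappa_n=-\theta$ and $\Ga_n=(2\theta-1)H_n$. Let $A=H_n^{1/2}A_+H_n^{-1/2}$ be the charge before normalisation. Define $\mu_0=0$ and $\mu_n=C_nP_{n-1}(1)P_n(1)^{-1}H_n$. This matrix is real, and it is symmetric by Lemma \ref{lem:Gauss}. Evaluating \eqref{eq:ladder} at $x=1$ gives
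\[
2AH_n=(\theta-\be)H_n-(2\theta-1)\mu_n .
\]
Moreover $(\be-\theta B_n)H_n=\langle\cL P_n,P_n\rangle$ is skew-Hermitian. So we have to show that the real symmetric matrix
\[
T=2\Re\,(AH_n)-H_n=\theta(I-B_n)H_n-(2\theta-1)\mu_n-H_n
\]
is positive definite. We use the following criterion \cite[Ch.~6]{BermP}. If a real symmetric matrix has non-positive off-diagonal entries and maps some positive vector to a positive vector, then it is positive definite and its inverse has non-negative entries.

Define positive column vectors by
\[
\phi_n(k)=\frac{2^{-n}\,n!\,(d+2)_n}{(k+1)_n\,(d-k+1)_n}.
\]
The $k$-th entries of $\phi_{n+1}$, $B_n\phi_n$ and $C_n\phi_{n-1}$ are $\phi_n(k)/(2uw)$ times
\[
\pi_{n+1},\qquad k(d-k+1)+(d-k)(k+1),\qquad\pi_n,
\]
respectively. These three numbers add up to $2uw$. So $\phi_n$ satisfies the recurrence at $x=1$, and $\phi_n=P_n(1)\phi_0$. Put $y_n=H_n^{-1}\phi_n$, which is a positive vector.

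We claim that $\mu_n$ has non-negative entries. If this holds for $n$, then
\[
Z_n=(I-B_n)H_n-\mu_n=P_{n+1}(1)P_n(1)^{-1}H_n
\]
has non-positive off-diagonal entries, and $Z_ny_n=\phi_{n+1}$. By the criterion, $\mu_{n+1}=H_{n+1}Z_n^{-1}H_{n+1}$ has non-negative entries. The claim follows by induction.

So $T$ has non-positive off-diagonal entries. Since $\mu_ny_n=C_n\phi_{n-1}$ and $\pi_{n+1}-\pi_n=u+w=2\theta-1$, we find
\[
\frac{(Ty_n)(k)}{\phi_n(k)}=\frac{\theta(\pi_n+\pi_{n+1})-(2\theta-1)\pi_n}{2uw}-1=\frac{\theta(2\theta-1)+\pi_n}{2uw}-1 .
\]
This is positive because $2uw\leq\frac12(2\theta-1)^2$. The criterion gives $T>0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:local}}\label{app:local}

The zeros $z_1,\dots,z_r$ of $\xi^0$ are finite in number, being non-degenerate and contained in a compact set. Near $z_i$ choose an equivariant chart and an equivariant trivialisation of $\cV$. Split $T_{z_i}\cM=T^0\oplus T'$ and $\cV_{z_i}=\cV^0\oplus\cV'$ into the invariant part and the sum of the non-zero weight spaces. The derivative of $\xi$ at $z_i$ is equivariant. So it has the form $L^0\oplus L'$, where $L^0$ is the derivative of $\xi^0$.

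Choose a complex linear equivariant isomorphism $\iota\colon T'\to\cV'$, and an invariant cut-off function $\chi$ with small compact support which equals $1$ near $z_i$. Add $c\,\chi(v)\,\iota(v')$ to $\xi(v)$, where $v=(v^0,v')$. This changes neither $e(\xi)$ nor $\xi^0$, and it preserves equivariance. For large $c>0$ the map $L'+c\,\iota$ is an orientation preserving isomorphism. So we may assume that each $z_i$ is a non-degenerate zero of $\xi$, with the same sign as for $\xi^0$.

The remaining zeros of $\xi$ form a compact invariant set without fixed points. By the slice theorem, it has an invariant open neighbourhood $O$, not containing any $z_i$, on which the stabilisers are finite of bounded order. Then
\[
e(\xi)=e(\xi^0)+e(\xi|_O).
\]
For every large prime $q$, the group of $q$-th roots of unity acts freely on $O$ and preserves the orientations. So $\xi|_O$ is the pull-back of a section under a covering of degree $q$, and $q$ divides $e(\xi|_O)$. Hence $e(\xi|_O)=0$. \qed

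\end{document}
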